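\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\def\<{\langle}
\def\>{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the characterization of three-dimensional
hypersurfaces of two space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Canevari and Tojeiro characterized the hypersurfaces with three distinct
principal curvatures of a four-dimensional Riemannian or Lorentzian space form
that can also be isometrically immersed in a four-dimensional space form of
different curvature. Such hypersurfaces have principal coordinates in which the
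coefficients of the fundamental forms satisfy three quadratic relations. We give
a short proof of this theorem. The Gauss equations say that the rows of a
$3\times 3$ matrix are orthogonal, normalizing the rows produces the
coordinates, and the quadratic relations are inner products of the columns.
With another inner product, the same argument proves the companion
characterization of conformally flat hypersurfaces.
\end{abstract}

Throughout, $\Q_s^N(c)$ is the standard $N$-dimensional space form of curvature
$c$, Riemannian if $s=0$ and Lorentzian if $s=1$. Manifolds are connected, and a
hypersurface $f\colon M^n\to\Q_s^{n+1}(c)$ is an isometric immersion of a
Riemannian manifold.

This note concerns the hypersurfaces whose metric is realized a second time, by
some $\tilde f\colon M^n\to\Q_{\tilde s}^{n+1}(\tilde c)$ with $\tilde c\neq c$.
For $n\geq 4$ and Riemannian ambient spaces, do Carmo and Dajczer \cite{dcd}
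showed that $f$ must have a principal curvature of multiplicity at least $n-1$,
and Dajczer and Tojeiro \cite{dt1} described how the pairs $f,\tilde f$ arise.
For $n=3$ the principal curvatures may all be distinct. That case was settled by
Canevari and Tojeiro \cite{ct}, and our purpose is to give a simpler proof of
their theorem.

To state it, recall that $f\colon M^3\to\Q_s^4(c)$ is \emph{holonomic} if $M^3$
has global coordinates $u_1,u_2,u_3$ in which the metric $g$ and the shape
operator $A$ take the form
$$
g=\sum_i v_i^2\,du_i^2,\qquad A\partial_i=\frac{V_i}{v_i}\,\partial_i,
\qquad v_i>0,
$$
where $\partial_i=\partial/\partial u_i$. We regard $v=(v_i)$ and $V=(V_i)$ as
column vectors and call $(v,V)$ the \emph{associated pair} of $f$. Given signs
$\delta_i=\pm1$, we write $\delta=\diag(\delta_1,\delta_2,\delta_3)$ and
$X\cdot Y=\sum_i\delta_iX_iY_i$. Finally, we set
$$
\epsilon=1-2s,\qquad \tilde\epsilon=1-2\tilde s,\qquad
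\hat\epsilon=\epsilon\tilde\epsilon,\qquad C=\tilde\epsilon(c-\tilde c)\neq0 .
$$

\begin{theorem}[{\cite[Theorem 6]{ct}}]\label{main}
Let $f\colon M^3\to\Q_s^4(c)$ be a hypersurface and let $\tilde c\neq c$. Take
$\delta=\diag(-1,-1,-1)$ if $\hat\epsilon=-1$ and $C<0$, and
$\delta=\diag(1,-1,1)$ otherwise.
\begin{itemize}
\item[$(i)$] If $M^3$ is simply connected and $f$ is holonomic with
\be\label{quad}
v\cdot v=\hat\epsilon,\qquad v\cdot V=0,\qquad V\cdot V=C,
\ee
then there is an isometric immersion
$\tilde f\colon M^3\to\Q_{\tilde s}^4(\tilde c)$. It is unique up to congruence
if $f$ has three distinct principal curvatures on a dense subset of $M^3$.
\item[$(ii)$] If $f$ has three distinct principal curvatures and there is an
isometric immersion $\tilde f\colon M^3\to\Q_{\tilde s}^4(\tilde c)$, then $f$
is locally holonomic with an associated pair that satisfies \eqref{quad}.
\end{itemize}
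\end{theorem}

In \cite{ct} the theorem is introduced as a result on hypersurfaces with three
distinct principal curvatures, but that hypothesis is not repeated in the first
half of the statement. Existence does not need it, and we prove existence without
it. Uniqueness is false if the hypothesis is simply dropped, as
Remark~\ref{example} shows.

A parallel result holds for conformally flat hypersurfaces. It refines a theorem
of Hertrich-Jeromin \cite{hj}, and it will follow from the same lemmas.

\begin{theorem}[{\cite[Theorem 8]{ct}}]\label{cflat}
Let $f\colon M^3\to\Q_s^4(c)$ be a hypersurface and let $\delta=\diag(1,-1,1)$.
If $f$ is holonomic with
\be\label{quad2}
v\cdot v=0,\qquad v\cdot V=0,\qquad V\cdot V=1,
\ee
then $M^3$ is conformally flat. If $M^3$ is conformally flat and $f$ has three
distinct principal curvatures, then $f$ is locally holonomic with an associated
pair that satisfies \eqref{quad2}.
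\end{theorem}

The only earlier proof of Theorem~\ref{main} that we know of is the one in
\cite{ct}; later work such as \cite{rc} quotes the result from there. For part
$(ii)$, that proof diagonalizes the two shape operators by means of Moore's theory
of flat bilinear forms \cite{mo2}. It then eliminates the principal curvatures of
$\tilde f$ from the Codazzi equations, and checks by expansion that the resulting
differential equations make three explicit one-forms closed. Four sign cases and
three rational identities lead to \eqref{quad}. Theorem~\ref{cflat} is obtained
there by a second computation of this kind.

We avoid these steps by eliminating nothing. If $\lambda_i$ and $\mu_i$ are the
principal curvatures of $f$ and $\tilde f$, then the vectors
$(1,\lambda_i,\mu_i)$ are orthogonal for a constant inner product on $\R^3$, so
they can be treated like the principal normals of a submanifold of constant
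curvature. The only outside result needed for Theorem~\ref{main} is the
fundamental theorem of hypersurfaces.

The tools have a history. Obtaining closed one-forms from the lengths of
orthogonal principal normals, as in Lemma~\ref{coord}, is the device used for
submanifolds of constant curvature by Moore \cite{mo1}, following E.~Cartan.
Donaldson and Terng \cite[Section 2]{dote}, building on work of
Hertrich-Jeromin, apply it to flat lifts of conformally flat submanifolds to the
light cone. The matrix $P$ below is the analogue of the orthogonal matrix in the
generalized sine-Gordon equation \cite{te}, and Lemma~\ref{alg} adapts the
classical argument for the Beez--Killing rigidity theorem. In part $(i)$, the
vector $W$ and the derivation of the Gauss equation are those of \cite{ct}. Our
contribution is to apply these tools directly to the triple formed by the metric
and the two second fundamental forms.

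\section{Proof of Theorem \ref{main}}

We begin by fixing the form of the basic equations. A field $T$ of symmetric
endomorphisms of $TM$ is a \emph{Codazzi tensor} if
$(\nabla_XT)Y=(\nabla_YT)X$. The fundamental theorem of hypersurfaces (see
\cite{ch}) states that, on a simply connected $M^3$, such a field $T$ is the
shape operator of a hypersurface of $\Q_s^4(c)$ if and only if it is a Codazzi
tensor and satisfies the Gauss equation, namely, the curvature operator of $M^3$
is $cI+\epsilon\Lambda^2T$. The hypersurface is then determined up to congruence
by $\pm T$.

Let $e_1,e_2,e_3$ be an orthonormal frame, with dual forms $\omega_i$ and
connection forms $\omega_{ij}=g(\nabla e_i,e_j)$. If $Te_i=t_ie_i$, the Codazzi
equation $d^\nabla(\sum_i t_i\omega_i\otimes e_i)=0$ reads
\be\label{cod}
d(t_i\omega_i)=\sum_{j\neq i}\omega_{ij}\wedge t_j\omega_j,\qquad 1\leq i\leq3.
\ee
In orthogonal coordinates we have $\omega_i=v_i\,du_i$ and
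$\omega_{ij}=h_{ij}\,du_j-h_{ji}\,du_i$, where $h_{ji}=\partial_jv_i/v_j$. In
terms of $X_i=t_iv_i$, equation \eqref{cod} then becomes
\be\label{cod2}
\partial_jX_i=h_{ji}X_j,\qquad i\neq j.
\ee

The next two lemmas will serve for both theorems. Let $G$ be a constant
invertible symmetric $3\times3$ matrix, and give row vectors the inner product
$\<x,y\>=xG^{-1}y^t$. For a $3\times3$ matrix $P$ and any choice of signs
$\delta$,
\be\label{rowcol}
PG^{-1}P^t=\delta\quad\Longleftrightarrow\quad P^t\delta P=G,
\ee
as one sees by inverting both sides of either equation. In words, the rows of $P$
are orthonormal, with signs $\delta_i$, exactly when its columns have Gram
matrix $G$ for the product $X\cdot Y$.

\begin{lemma}\label{coord}
Let $A$ and $B$ be Codazzi tensors with $Ae_i=\lambda_ie_i$ and $Be_i=\mu_ie_i$.
Assume that, at each point, the $\lambda_i$ are distinct and the rows
$\eta_i=(1,\lambda_i,\mu_i)$ are pairwise orthogonal. Then there are local
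coordinates with $\partial_i=v_ie_i$, $v_i>0$, and signs $\delta$, such that the
matrix $P$ with rows $v_i\eta_i$ satisfies $P^t\delta P=G$.
\end{lemma}

\begin{proof}
No two of the $\eta_i$ are proportional. If, say, $\eta_1$ were null at a point,
then $\eta_1$ and $\eta_2$ would both be orthogonal to the plane spanned by
$\eta_1$ and $\eta_3$, and hence proportional. So we may set
$$
v_i=|\<\eta_i,\eta_i\>|^{-1/2},\qquad \xi_i=v_i\eta_i,\qquad
\theta_i=\omega_i/v_i,\qquad \delta_i=\<\xi_i,\xi_i\>=\pm1 .
$$
Since $\xi_i\theta_i=\eta_i\omega_i$, equations \eqref{cod} for $I$, $A$ and $B$
are the three components of
$$
d\xi_i\wedge\theta_i+\xi_i\,d\theta_i=\sum_{j\neq i}\xi_j\,\omega_{ij}\wedge\theta_j .
$$
Take the inner product with $\xi_i$. As $\<d\xi_i,\xi_i\>=0$ and
$\<\xi_j,\xi_i\>=0$, what remains is $d\theta_i=0$. Thus $\theta_i=du_i$ locally,
and the $u_i$ are coordinates with $\partial_i=v_ie_i$. The rows $\xi_i$ of $P$
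are orthonormal, so \eqref{rowcol} applies.
\end{proof}

\begin{lemma}\label{third}
Let $g=\sum_iv_i^2du_i^2$, and let $P$ be a smooth matrix function with columns
$v,V,W$ such that $P^t\delta P=G$. If $V$ solves \eqref{cod2}, then so does $W$.
\end{lemma}

\begin{proof}
Fix $j$ and define an operator $D$ on column vectors by
$$
(DX)_i=\partial_jX_i-h_{ji}X_j\quad(i\neq j),\qquad
(DX)_j=\partial_jX_j+\delta_j\sum_{i\neq j}\delta_ih_{ji}X_i .
$$
The terms without derivatives cancel in $DX\cdot Y+X\cdot DY$, which therefore
equals $\partial_j(X\cdot Y)$. Since $G$ is constant,
$$
DX\cdot Y=-X\cdot DY\qquad\mbox{for } X,Y\in\{v,V,W\}.
$$
Both $v$ and $V$ solve \eqref{cod2}, so only the $j$th entries of $Dv$ and $DV$
can be nonzero. As $v_j\neq0$, the relation $Dv\cdot v=0$ gives $Dv=0$, and then
$DV\cdot v=-V\cdot Dv=0$ gives $DV=0$. Hence $DW$ is orthogonal to the basis
$v,V,W$, that is, $DW=0$.
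\end{proof}

Now let $A$ be the shape operator of $f$. In dimension three, the Hodge star
identifies $\Lambda^2T$ with the adjugate $\adj T$. Hence a symmetric $\tilde A$
satisfies the Gauss equation for $\Q_{\tilde s}^4(\tilde c)$ if and only if
\be\label{gauss}
\adj\tilde A=CI+\hat\epsilon\,\adj A .
\ee

\begin{lemma}\label{alg}
At a point where $A$ has three distinct eigenvalues, a solution $\tilde A$ of
\eqref{gauss} is unique up to sign and is diagonal in an eigenbasis of $A$.
\end{lemma}

\begin{proof}
The right-hand side $S$ of \eqref{gauss} is diagonal in that basis, with entries
$C+\hat\epsilon\lambda_i\lambda_j$, $i<j$. At most one of them vanishes, because
$\lambda_i\lambda_j=\lambda_i\lambda_k\neq0$ would force $\lambda_j=\lambda_k$.
The adjugate of a singular matrix has rank at most one, so $\tilde A$ is
invertible. Therefore $\tilde A=(\det\tilde A)S^{-1}$, where
$(\det\tilde A)^2=\det S$.
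\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $G=\diag(\hat\epsilon,\,C,\,-\hat\epsilon C)$. If $Ae_i=\lambda_ie_i$ and
$\tilde Ae_i=\mu_ie_i$, the rows $\eta_i=(1,\lambda_i,\mu_i)$ satisfy
$$
\<\eta_i,\eta_j\>=\hat\epsilon\,C^{-1}
\big(C+\hat\epsilon\lambda_i\lambda_j-\mu_i\mu_j\big).
$$
Thus \eqref{gauss} holds if and only if the $\eta_i$ are pairwise orthogonal.

\smallskip
$(ii)$ By Lemma~\ref{alg}, a local principal frame of $f$ also diagonalizes the
shape operator $\tilde A$ of $\tilde f$. Lemma~\ref{coord}, with $B=\tilde A$,
provides principal coordinates for $f$ and a matrix $P$ with $P^t\delta P=G$
whose first two columns are $v$ and $V$. The upper left $2\times2$ block of this
equation is \eqref{quad}. Moreover, $\delta$ has the same signature as $G$. Now
$G$ has three negative entries if $\hat\epsilon=-1$ and $C<0$, and exactly one
otherwise. After renumbering the coordinates, $\delta$ is as in the statement.

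\smallskip
$(i)$ Let $W$ be the cross product of $v$ and $V$, that is,
$W_k=\delta_k(v_iV_j-v_jV_i)$ for $(i,j,k)$ cyclic. It is orthogonal to $v$ and
$V$, and Lagrange's identity gives
$$
W\cdot W=\delta_1\delta_2\delta_3\big((v\cdot v)(V\cdot V)-(v\cdot V)^2\big)
=-\hat\epsilon C .
$$
So $P=(v,V,W)$ satisfies $P^t\delta P=G$. Define $\tilde A$ by
$\tilde A\partial_i=(W_i/v_i)\partial_i$. The rows $v_i\eta_i$ of $P$ are
orthogonal by \eqref{rowcol}, so $\tilde A$ satisfies \eqref{gauss}. It is a
Codazzi tensor by Lemma~\ref{third}. The fundamental theorem yields $\tilde f$.

For uniqueness, let $A'$ be the shape operator of any isometric immersion of
$M^3$ into $\Q_{\tilde s}^4(\tilde c)$. By Lemma~\ref{alg}, the closed sets
$\{A'=\tilde A\}$ and $\{A'=-\tilde A\}$ cover a dense subset of $M^3$, hence all
of it. They are disjoint, since $W$ never vanishes. So one of them is $M^3$, and
the immersion is congruent to $\tilde f$.
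\end{proof}

\begin{remark}\label{example}
Conditions \eqref{quad} alone do not imply uniqueness. Take $s=\tilde s=0$,
$c=-1$ and $\tilde c=0$, so that $\hat\epsilon=1$ and $C=-1$. Let
$\phi=\phi(u_1)$ be a positive solution of $\phi''=-\sinh\phi\cosh\phi$ on an open
interval $J$, and on $M^3=J\times\R^2$ put
$$
v=(\sinh\phi,\ \cosh\phi,\ \sqrt2)^t,\qquad
V=(\sqrt2\sinh\phi,\ \sqrt2\cosh\phi,\ 1)^t .
$$
Then \eqref{quad} holds, and $\sum_iv_i^2du_i^2$ is the product metric of a
surface of curvature $1$ and a line. The parallel tensor
$A=\diag(\sqrt2,\sqrt2,1/\sqrt2)$ satisfies the Gauss equation for $\Q_0^4(-1)$,
so $(v,V)$ is the associated pair of a hypersurface. The proof above gives an
isometric immersion into $\R^4$ with $\tilde A=-\diag(\coth\phi,\tanh\phi,0)$.
The parallel tensor $\diag(1,1,0)$ gives another one, and the two are not
congruent.
\end{remark}

\section{Proof of Theorem \ref{cflat}}

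Let $L=\mathrm{Ric}-\frac14\,\mathrm{scal}\,I$ be the Schouten tensor of $M^3$.
By the Weyl--Schouten theorem (see \cite{dt2}), $M^3$ is conformally flat if and
only if $L$, or equivalently $B=\epsilon(L-\frac c2I)$, is a Codazzi tensor. The
Gauss equation shows that $L$ is diagonal in any principal frame of $f$, and the
sum of its $i$th and $j$th eigenvalues is the sectional curvature
$c+\epsilon\lambda_i\lambda_j$. Hence the eigenvalues $\mu_i$ of $B$ are the
unique solution of
\be\label{schouten}
\mu_i+\mu_j=\lambda_i\lambda_j,\qquad i\neq j .
\ee

\begin{proof}[Proof of Theorem \ref{cflat}]
This time take
$$
G=G^{-1}=\begin{pmatrix}0&0&-1\\0&1&0\\-1&0&0\end{pmatrix},
$$
which has exactly one negative eigenvalue. Then
$\<\eta_i,\eta_j\>=\lambda_i\lambda_j-\mu_i-\mu_j$, so \eqref{schouten} says that
the rows $\eta_i=(1,\lambda_i,\mu_i)$ are pairwise orthogonal.

If $M^3$ is conformally flat and the $\lambda_i$ are distinct, Lemma~\ref{coord}
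gives principal coordinates with $P^t\delta P=G$. After renumbering them we have
$\delta=\diag(1,-1,1)$, and the upper left $2\times2$ block is \eqref{quad2}.

Now let $f$ be holonomic and satisfy \eqref{quad2}. The Lorentzian plane
$V^\perp$ contains the null vector $v$, hence also a unique null vector $W$ with
$v\cdot W=-1$, which depends smoothly on the point. Then $P=(v,V,W)$ satisfies
$P^t\delta P=G$. Its rows are orthogonal by \eqref{rowcol}, so the functions
$W_i/v_i$ solve \eqref{schouten} and are therefore the eigenvalues of $B$. By
Lemma~\ref{third}, $B$ is a Codazzi tensor.
\end{proof}

\end{document}
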